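\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\ub{\overline{u}}
\def\Fb{\overline{F}}
\def\one{\mathbf{1}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Degenerate diffusion with nonlocal competition: hair-trigger effect, spreading and confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_t=\nabla\cdot(u\nabla u)+\mu u(1-\phi*u)$ in $\R^N$. We prove that the hair-trigger effect holds for every $\mu>0$ if and only if the Fourier transform of the kernel $\phi$ is nonnegative. For such kernels, and for every kernel when $\mu$ is small, all nonzero solutions converge to $1$ in balls whose radius grows linearly in time. On the other hand, for a dense class of kernels and large $\mu$, every population which starts in a small ball survives but stays forever in a bounded set. This cannot happen if the diffusion is linear or if the competition is local.
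\end{abstract}

\section{Introduction and main results}

The equation
\begin{equation}\label{eq}
u_t=\nabla\cdot(u\nabla u)+\mu\,u\,(1-\phi*u),\quad t>0,\ x\in\R^N,
\end{equation}
describes a population whose members move away from crowded places and compete for resources at a distance. Here $u\ge0$ is the density, $\mu>0$ is the growth rate and $N\ge1$. The diffusion term, equal to $\frac12\Delta(u^2)$, goes back to Gurney and Nisbet~\cite{gn} and to Gurtin and MacCamy~\cite{gm}. Throughout the paper,
\begin{equation}\label{hyp}
\phi\hbox{ is an even probability measure on }\R^N,\ \hbox{ and }\ \phi(B_r)>0\hbox{ for all }r>0,
\end{equation}
where $B_r$ is the open ball of radius $r$ centered at $0$. No regularity and no moment condition are required. We write $\widehat\phi(\xi)=\int e^{-i\xi\cdot y}d\phi(y)$, and we say that the {\it hair-trigger effect} holds if every solution with a bounded, nonnegative and nonzero initial condition converges to $1$ locally uniformly as $t\to+\infty$.

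\subsubsection*{Local competition and linear diffusion}

Two neighbors of (\ref{eq}) are well understood. The first is the local equation, $\phi=\delta_0$. Aronson~\cite{a} and Newman~\cite{n} found its sharp front, which has speed $\sqrt{\mu/2}$. The hair-trigger effect and the convergence to this front are known, see Du, Quir\'os and Zhou~\cite{dqz}, G\'arriz~\cite{g}, and Lou and Zhou~\cite{lz}. The proofs rest on the comparison principle, which (\ref{eq}) does not have in general.

The second is the nonlocal Fisher-KPP equation
\begin{equation}\label{lin}
u_t=\Delta u+\mu\,u\,(1-\phi*u).
\end{equation}
For $N=1$ and any integrable kernel bounded below by a positive constant near the origin, Hamel and Ryzhik~\cite{hr} showed that solutions are bounded and that compactly supported data spread with speed $2\sqrt\mu$. The position of the front was refined in~\cite{bhr,pe}. These results come from comparing $u$, where it is small, with solutions of the linearized equation. When $\widehat\phi$ is positive, Berestycki, Nadin, Perthame and Ryzhik~\cite{bnpr} classified the bounded steady states on the line, and Pouchol~\cite{po} proved the convergence to $1$ in bounded domains. In $\R^N$, Li, Chen and Surulescu~\cite{lcs} pointed out the difficulty of the hair-trigger effect for nonlocal competition. They obtained it for solutions which stay below $1$ and whose initial logarithm has bounded local averages.

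None of these approaches applies to (\ref{eq}). Its linearization at $0$ is $u_t=\mu u$, which does not propagate at all. The Lyapunov functional $\int(u-1-\ln u)$ is infinite, because solutions vanish on open sets. Equation (\ref{eq}) was studied numerically, in a periodic interval, by Colombo and Anteneodo~\cite{ca}, who saw the population break into disconnected clusters. As far as we know, it has remained open whether a localized population governed by (\ref{eq}) invades the whole space, even for a Gaussian kernel on the line. We show that it always does for positive definite kernels, and that it need not for other kernels.

\subsubsection*{Global bounds}

Solutions are nonnegative continuous weak solutions, as defined in Section~\ref{sec2}.

\begin{theo}\label{th1}
For every nonnegative $u_0\in L^\infty(\R^N)$, equation $(\ref{eq})$ has a unique solution $u$ with initial condition $u_0$, and $u$ is bounded in $(0,+\infty)\times\R^N$. There is $M=M(N,\mu,\phi)$ such that $u(t,\cdot)\le M$ for all large $t$. If $u_0$ has compact support, then there is $R$ such that $u(t,x)=0$ for $|x|\ge R+2\sqrt{\mu M}\,t$.
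\end{theo}

\subsubsection*{Hair-trigger effect and spreading}

Our main result gives a lower bound of the same order, and identifies the state behind the front.

\begin{theo}\label{th2}
Assume that $\widehat\phi\ge0$ in $\R^N$, and let $\mu>0$. There is $c=c(N,\mu,\phi)>0$ such that, for every nonnegative $u_0\in L^\infty(\R^N)$ with $u_0\not\equiv0$,
\begin{equation}\label{spread}
\max_{|x|\le ct}|u(t,x)-1|\to0\ \hbox{ as }t\to+\infty.
\end{equation}
For a general $\phi$ satisfying $(\ref{hyp})$, there is $\mu_*>0$ such that the same holds for all $\mu\in(0,\mu_*)$.
\end{theo}

The first part covers the Gaussian, exponential and Cauchy kernels, with no restriction on $\mu$, $N$ or $u_0$. Its assumption is optimal.

\begin{cor}\label{cor}
The hair-trigger effect holds for $(\ref{eq})$ for every $\mu>0$ if and only if $\widehat\phi\ge0$.
\end{cor}

Let us explain the proof of Theorem~\ref{th2}. Where $u>0$, the growth rate per individual is
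\[
(\ln u)_t=\mathcal G[u]:=\Delta u+\frac{|\nabla u|^2}{u}+F[u],\qquad F[u]:=\mu\,(1-\phi*u).
\]
The operator $\mathcal G$ is convex. Since $\ln u$ is bounded above, every long time average of $u$ is therefore a stationary supersolution. Furthermore, for positive $u$ and $v$, and $w=u-v$, expanding the squares gives
\begin{equation}\label{mono}
w\,\big(\mathcal G[u]-\mathcal G[v]\big)=\frac12\Delta(w^2)-uv\,\Big|\nabla\ln\frac uv\Big|^2-\mu\,w\,(\phi*w).
\end{equation}
Thus $-\mathcal G$ is formally monotone in $L^2$ if $\widehat\phi\ge0$. The choice $v=1$ is not available, because of the region where $u=0$. We use instead two functions which have the same support as $u$, or nearly so. Taking for $v$ the time average of $u$ shows that $u$ is stationary on average. Taking for $v$ a small translate of a steady state shows that steady states are constant. A positive speed then follows by compactness.

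Time averages of logarithmic growth rates are a classical tool for Lotka-Volterra systems~\cite{hs}, positive definiteness is used for selection equations in~\cite{jr}, and (\ref{mono}) is a relative of the Picone identity used in~\cite{bo}.

\subsubsection*{Confinement}

For (\ref{lin}), the shape of the kernel affects the pattern behind the front but not the spreading speed. For (\ref{eq}), it can stop the front altogether.

\begin{theo}\label{th3}
Assume that, for some $\rho>0$, the restriction of $\phi$ to $B_{20\rho}$ has the density $\Phi(|x|)$, with $\Phi$ continuous and strictly increasing in $[0,20\rho]$. There is $\mu^*>0$ such that, for every $\mu\ge\mu^*$ and every nonnegative $u_0\in L^\infty(\R^N)$ vanishing outside $B_\rho$,
\[
u(t,x)=0\ \hbox{ for all }t>0\hbox{ and }|x|\ge9\rho.
\]
If $u_0\not\equiv0$, then $\liminf_{t\to+\infty}\int_{\R^N}u(t,x)\,dx\ge1/\Phi(20\rho)$.
\end{theo}

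The threshold $\mu^*$ does not depend on the size of $u_0$. As an example, let $\phi$ be proportional to $(1+2|x|^2)e^{-|x|^2}$. By Theorems~\ref{th2} and~\ref{th3}, a population starting in a small ball invades $\R^N$ if its growth rate is small, and is trapped if its growth rate is large. This happens in a homogeneous medium and without any Allee effect. Since the assumption only concerns a small ball, the kernels satisfying it are dense in $L^1$ among the integrable kernels satisfying (\ref{hyp}). A different localization mechanism, combining global competition with a cutoff at low density, is discussed in~\cite{ks}.

Some questions remain open. We do not prove that an exact asymptotic speed exists. We do not decide whether compactly supported solutions spread for the top-hat kernel and large $\mu$. Lastly, identity (\ref{mono}) is specific to the diffusion $\Delta(u^2)$, and we do not treat other powers.

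\medskip

Theorem~\ref{th1} is proved in Section~\ref{sec2}. Section~\ref{sec3} contains two Liouville theorems, which are used in Section~\ref{sec4} to prove Theorem~\ref{th2} and Corollary~\ref{cor}. Section~\ref{sec5} deals with Theorem~\ref{th3}.

\section{Well-posedness and global bounds}\label{sec2}

By a solution of (\ref{eq}), or of the local equation
\begin{equation}\label{loc}
u_t=\tfrac12\Delta(u^2)+a(t,x)\,u
\end{equation}
with a bounded coefficient $a$, we mean a nonnegative continuous distributional solution on an open time interval, which is bounded on bounded time intervals and has $\nabla(u^2)\in L^2_{loc}$. Initial conditions are attained in $L^1_{loc}$. Integrals with no specified domain are taken over $\R^N$.

\subsubsection*{Standard facts on the porous medium equation}

We use the following known properties.

\medskip\noindent
{\bf(P1)} {\it Existence}~\cite{sa,v}. For nonnegative $u_0\in L^\infty(\R^N)$, equation (\ref{loc}) has a solution with initial condition $u_0$. If $a\le\mu$, then $u\le e^{\mu t}\|u_0\|_\infty$.

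\medskip\noindent
{\bf(P2)} {\it Regularity}~\cite{db,v}. A solution of (\ref{loc}) in $(t_0,t_1)\times\R^N$ has, in $[t_0+\tau,t_1)\times\R^N$, a modulus of continuity which depends only on $N$, $\tau>0$ and upper bounds for $u$ and $|a|$. In the open set $\{u>0\}$ the equation is locally uniformly parabolic, and $u_t$ and $D^2u$ belong there to $L^p_{loc}$ for all $p<\infty$.

\medskip\noindent
{\bf(P3)} {\it Kato's inequality}~\cite{car,v}. Let $D$ be $\R^N$, a half-space or the exterior of a ball. Let $u,v\ge0$ be continuous in $(t_0,t_1)\times\overline D$, with $\nabla(u^2)$ and $\nabla(v^2)$ locally square integrable, and with $f=u_t-\frac12\Delta(u^2)$ and $g=v_t-\frac12\Delta(v^2)$ locally bounded. Assume that $u\le K$, and that $u\le v$ on $\partial D$. Then, for $\omega(x)=\exp(-\sqrt{1+|x-x_0|^2})$,
\begin{equation}\label{kato}
\frac d{dt}\int_D\omega\,(u-v)^+\le C(N)K\int_D\omega\,(u-v)^++\int_{D\cap\{u\ge v\}}\omega\,(f-g)^+.
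\end{equation}
In particular, if $u$ solves (\ref{loc}), if $g\ge av$ in $\{u\ge v\}$ and if $u\le v$ initially, then $u\le v$. Subsolutions are compared in the same way.

\medskip

We record two consequences for a solution of (\ref{loc}) with $u\le K$ and $|a|\le K$. First, positivity is preserved:
\begin{equation}\label{pos}
u(t_0,x_0)>0\ \Longrightarrow\ u(t,x_0)>0\ \hbox{ for all }t\ge t_0.
\end{equation}
Indeed, $e^{-\lambda(t-t_0)}((r^2-|x-x_0|^2)^+)^2$ lies below $u$ at time $t_0$ if $r$ is small, and is a subsolution if $\lambda$ is large. Second,
\begin{equation}\label{grad}
\int_t^{t+1}\!\!\int_{B_1(x)}|\nabla u|^2\le C(N,K).
\end{equation}
To see this, test (\ref{loc}) with $\xi\,\beta(u)$, where $\xi$ is a spatial cutoff and $\beta(s)=\ln\max(s,\varepsilon)$:
\[
\frac d{dt}\int\xi\int_0^u\beta(s)\,ds+\int_{\{u>\varepsilon\}}\xi\,|\nabla u|^2=\int\Delta\xi\int_0^us\beta(s)\,ds+\int\xi\,a\,u\,\beta(u).
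\]
The functions $\int_0^u\beta$, $\int_0^us\beta$ and $u\beta(u)$ are bounded uniformly in $\varepsilon\in(0,1)$, so (\ref{grad}) follows as $\varepsilon\to0$.

\subsubsection*{Proof of Theorem~\ref{th1}}

The norm $\|f\|_*=\sup_{x_0}\int\omega|f|$ is translation invariant, whence $\|\phi*f\|_*\le\|f\|_*$. Let $0\le w_i\le e^{\mu t}\|u_0\|_\infty$ for $i=1,2$, and let $u_i$ solve (\ref{loc}) with $a=F[w_i]$ and initial condition $u_0$. The $u_i$ obey the same bound, and (\ref{kato}) gives
\[
\|(u_1-u_2)(t)\|_*\le C_T\int_0^t\|(w_1-w_2)(s)\|_*\,ds\ \hbox{ for }t\le T.
\]
This yields uniqueness and the convergence of the Picard iterates. Their limit is a solution by (P2) and (\ref{grad}).

As in the global bound of~\cite{hr}, the point is that large values of $u$ force strong competition. There this is shown through a local average of $u$. Here we use a scaling. Suppose that $u\le K$ in $(t_0,t_1)\times\R^N$, with $K\ge1$. The function $v(s,x)=u(t_0+s/K,x)/K\in[0,1]$ solves (\ref{loc}) with $a=\mu(1/K-\phi*v)\in[-\mu,\mu]$. By (P2), there is $r=r(N,\mu)>0$ such that $|v(s,x)-v(s,y)|\le1/4$ for $s\ge1$ and $|x-y|\le r$. Hence $\phi*u\ge K\phi(B_r)/4$ wherever $t\ge t_0+1$ and $u\ge K/2$. Set
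\begin{equation}\label{defM}
M=\frac8{\phi(B_r)}.
\end{equation}
We have shown that, if $K\ge M$, then
\begin{equation}\label{neg}
F[u]\le-\mu\ \hbox{ in }\{t_0+1\le t<t_1,\ u\ge K/2\}.
\end{equation}

Let $T>1$ and $K=\sup_{(0,T)\times\R^N}u$. If $K>\max(M,2e^\mu\|u_0\|_\infty)$, then $u\le K/2$ up to time $1$. By (\ref{neg}) and comparison with the constant $K/2$, this persists up to time $T$, which is absurd. Thus $u$ is globally bounded.

Next, if $u\le K$ for $t>t_0$ and $K\ge M$, then (\ref{neg}) and comparison give $u\le\max(K/2,Ke^{-\mu(t-t_0-1)})$ for $t\ge t_0+1$. So $u\le K/2$ for large $t$. After finitely many such steps, $u\le M$.

Finally, suppose that $u\le K$ for $t\ge t_0$ and that $u(t_0,\cdot)$ vanishes outside $B_R$. For $\sigma>0$ and $|e|=1$, the function
\[
v=\big(K+\sigma(R-x\cdot e)+(\sigma^2+\mu K)(t-t_0)\big)^+
\]
satisfies $v_t-\frac12\Delta(v^2)=\mu K\one_{\{v>0\}}$, which is at least $F[u]\,v$ where $v\le u$. Therefore $u\le v$ and
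\begin{equation}\label{finite}
u(t,x)=0\ \hbox{ for }t\ge t_0\hbox{ and }|x|\ge R+\frac K\sigma+\Big(\sigma+\frac{\mu K}\sigma\Big)(t-t_0).
\end{equation}
Thus the support stays compact. Applying (\ref{finite}) again from a large time, with $K=M$ and $\sigma=\sqrt{\mu M}$, completes the proof.\hfill$\Box$

\section{Liouville theorems}\label{sec3}

This section classifies the bounded steady states, including those which vanish somewhere, and the entire solutions which are bounded away from $0$.

\subsubsection*{Weights adapted to the kernel}

Since $\phi$ may have heavy tails, we build the weights from $\phi$ itself. For $0<\eta<1/2$, let
\[
g_\eta(x)=(1+\eta^2|x|^2)^{-N},\qquad\chi=\sum_{n\ge0}(1-\eta)^n\,\phi^{*n}*g_\eta,\qquad\zeta=\sqrt\chi.
\]
The function $\chi$ is smooth, positive and integrable, and
\begin{equation}\label{chi}
|\nabla\chi|\le N\eta\,\chi,\qquad|\Delta\chi|\le C\eta^2\chi,\qquad\phi*\chi\le\frac\chi{1-\eta}.
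\end{equation}
The first two bounds are inherited from $g_\eta$, and the third follows from the series. For a bounded continuous function $w$, set
\[
Q(w)=\int(\zeta w)\,\phi*(\zeta w).
\]
By Plancherel's formula, $Q\ge0$ if $\widehat\phi\ge0$. In Sections~\ref{sec3} and~\ref{sec4}, the constants $C$ do not depend on $\eta$, and $o(1)$ denotes a number which tends to $0$ with $\eta$.

\begin{lem}\label{lemQ}
For every bounded continuous $w$, and with an $o(1)$ independent of $w$,
\begin{equation}\label{comm}
\Big|\int\chi\,w\,(\phi*w)-Q(w)\Big|\le o(1)\int\chi w^2.
\end{equation}
If $\widehat\phi\ge0$, there is $C_0=C_0(N,\phi)$ such that, for all small $\eta$, all such $w$ and all bounded $h\in H^1_{loc}(\R^N)$,
\begin{equation}\label{coer}
\int\chi w^2\le C_0\Big(Q(w)+\int\chi\,|\nabla h|^2+\int\chi\,(w-h)^2\Big).
\end{equation}
\end{lem}

\begin{pf}
By (\ref{chi}), $\zeta(x-y)\ge e^{-N\eta|y|/2}\zeta(x)$, and therefore
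\[
\int\big(\zeta(x-y)-\zeta(x)\big)^2d\phi(y)\le\Big(\frac1{1-\eta}+1-2\int e^{-N\eta|y|/2}d\phi(y)\Big)\chi(x)=o(1)\,\chi(x).
\]
Since $\phi$ is even, the difference in (\ref{comm}) equals
\[
\frac12\iint\big(\zeta(x-y)-\zeta(x)\big)^2w(x)\,w(x-y)\,d\phi(y)\,dx.
\]
The bound $2|w(x)w(x-y)|\le w(x)^2+w(x-y)^2$ and the same symmetry give (\ref{comm}).

Now choose $\xi_0>0$ such that $\widehat\phi(\xi)\ge1/2$ for $|\xi|\le\xi_0$. Split $\zeta w$ into frequencies below and above $\xi_0$, and write $\zeta w=\zeta h+\zeta(w-h)$ for the latter. This gives
\[
\int\chi w^2\le2Q(w)+2\xi_0^{-2}\int|\nabla(\zeta h)|^2+2\int\chi(w-h)^2.
\]
As $|\nabla(\zeta h)|^2\le2\chi|\nabla h|^2+C\eta^2\chi\,(w^2+(w-h)^2)$, we get (\ref{coer}) for small $\eta$.
\end{pf}

\subsubsection*{Steady states}

\begin{pro}\label{prosteady}
Assume that $\widehat\phi\ge0$. If $U\ge0$ is bounded and continuous, and
\begin{equation}\label{stat}
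\tfrac12\Delta(U^2)+U\,F[U]=0\ \hbox{ in }\mathcal D'(\R^N),
\end{equation}
then $U\equiv0$ or $U\equiv1$.
\end{pro}

\begin{pf}
{\it Step 1: behavior near the free boundary.} We claim that
\begin{equation}\label{c11}
|\nabla U|^2\le CU\ \hbox{ and }\ |D^2U|\le C\ \hbox{ in }\{U>0\}.
\end{equation}
The argument is the usual one for dead core problems, see~\cite{ap}. Let $U(x_0)=s^2$ with $s>0$, and $Z(x)=U(x_0+sx)/s^2$. Then $Z(0)=1$ and $\Delta(Z^2)=-2Z\,F[U](x_0+s\,\cdot)$. The Harnack inequality with a right-hand side gives
\[
\sup_{B_R}Z^2\le C\Big(1+R^2\sup_{B_{2R}}Z\Big)\ \hbox{ for all }R>0.
\]
The number $\Lambda=\sup_{R\ge1}R^{-2}\sup_{B_R}Z$ is finite and satisfies $\Lambda^2\le C(1+4\Lambda)$. Thus $Z\le C$ in $B_1$, uniformly in $x_0$. By elliptic estimates for $Z^2$, we get $Z\ge1/2$ and $|\nabla Z|\le C$ in a fixed ball around $0$. This is the first bound in (\ref{c11}). It implies that $U$ and $F[U]$ are Lipschitz continuous. Schauder estimates then give $|D^2Z(0)|\le C$, which is the second bound.

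Consequently $U\in C^{1,1}(\R^N)$, with $\nabla U=0$ in $\{U=0\}$ and $D^2U=0$ almost everywhere there. Define
\[
b=\frac{|\nabla U|^2}U,\qquad H=U\,D^2\ln U=D^2U-\frac{\nabla U\otimes\nabla U}U
\]
in $\{U>0\}$, and extend both by $0$. They are bounded, and
\begin{equation}\label{GU}
\Delta U+b+F[U]=F[U]\,\one_{\{U=0\}}\ \hbox{ almost everywhere}.
\end{equation}
Moreover $F[U]\le0$ on $\partial\{U>0\}$. Otherwise $U^2$ would be superharmonic near a point of this set, and would vanish near it by the strong maximum principle.

{\it Step 2: comparison with translates.} Let $\widetilde U=U(\cdot+\tau e_i)$ with $\tau>0$, and $w=U-\widetilde U$. Identity (\ref{mono}) remains true almost everywhere if $|\nabla U|^2/U$ and $|\nabla\widetilde U|^2/\widetilde U$ are extended by $0$ and the logarithmic term is restricted to $\{U\widetilde U>0\}$. Indeed, where $U>0=\widetilde U$ we have $wb=|\nabla w|^2$, and the other case is symmetric. With (\ref{GU}), we obtain
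\[
U\widetilde U\,\Big|\nabla\ln\frac U{\widetilde U}\Big|^2\one_{\{U\widetilde U>0\}}+\mu\,w\,(\phi*w)-\frac12\Delta(w^2)=\widetilde U\,F[U]\,\one_{\{U=0\}}+U\,F[\widetilde U]\,\one_{\{\widetilde U=0\}}.
\]
If $U(x)=0<\widetilde U(x)$, the segment $[x,x+\tau e_i]$ meets $\partial\{U>0\}$. By Step 1, $F[U](x)\le C\tau$ and $\widetilde U(x)\le C\tau^2$. The last term is handled likewise, so the right-hand side is at most $C\tau^3$.

Multiply by $\chi/\tau^2$, integrate, and let $\tau\to0$ with $\eta$ fixed, using Fatou's lemma for the first term. After summing over $i$, (\ref{chi}) and (\ref{comm}) give
\begin{equation}\label{Hest}
\int\chi|H|^2+\mu\sum_iQ(\partial_iU)\le o(1)\int\chi|\nabla U|^2.
\end{equation}

{\it Step 3: conclusion.} We control $D^2U$ by $H$ with a weighted form of an inequality from~\cite{gst,jm}. By (\ref{c11}), the field $b\nabla U$ is Lipschitz continuous in $\R^N$. In $\{U>0\}$,
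\[
\nabla\cdot(b\nabla U)=2b^2+b\,{\rm tr}H+\frac2U\,\nabla U\cdot H\nabla U\ge2b^2-(\sqrt N+2)\,b\,|H|.
\]
Integrating against $\chi$ and using Young's inequality, we find
\[
\int\chi b^2\le C\int\chi|H|^2+C\eta^2\int\chi|\nabla U|^2.
\]
Since $|D^2U|\le|H|+b$, estimate (\ref{Hest}) also holds with $D^2U$ in place of $H$. Then (\ref{coer}) with $w=h=\partial_iU$ yields $\int\chi|\nabla U|^2\le o(1)\int\chi|\nabla U|^2$. Taking $\eta$ small shows that $U$ is constant, hence equal to $0$ or $1$.
\end{pf}

\subsubsection*{Entire solutions bounded away from zero}

For such solutions, the functional used in~\cite{po} is finite once it is weighted.

\begin{lem}\label{lementire}
Let $u$ solve $(\ref{eq})$ in $\R\times\R^N$, with $0<\inf u\le\sup u\le M$. If
\begin{equation}\label{symbol}
\gamma:=\inf_{\xi\in\R^N}\Big(\mu\,\widehat\phi(\xi)+\frac{|\xi|^2}{2M}\Big)>0,
\end{equation}
then $u\equiv1$.
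\end{lem}

\begin{pf}
Set $w=u-1$ and $E(t)=\int\chi\,(u-1-\ln u)$. Then
\[
E'=-\int\chi\frac{|\nabla w|^2}u+\frac12\int w^2\Delta\chi-\mu\int\chi\,w\,(\phi*w).
\]
We have $\chi|\nabla w|^2\ge\frac12|\nabla(\zeta w)|^2-C\eta^2\chi w^2$. By (\ref{chi}), (\ref{comm}) and Plancherel's formula, $E'\le-(\gamma-o(1))\int\chi w^2$. The bounds on $u$ give $0\le u-1-\ln u\le Cw^2$. Hence, for a fixed small $\eta$, we have $E'\le-\lambda E$ in $\R$ for some $\lambda>0$. Since $E$ is bounded as $t\to-\infty$, it vanishes identically.
\end{pf}

Condition (\ref{symbol}) holds if $\widehat\phi\ge0$, because $\widehat\phi$ is continuous and $\widehat\phi(0)=1$.

\section{Hair-trigger effect and spreading}\label{sec4}

Let $\mathcal S$ be the set of solutions of (\ref{eq}) in $(-1,+\infty)\times\R^N$ with $0\le u\le M$, where $M$ is as in Theorem~\ref{th1}. By (P2), (\ref{grad}) and dominated convergence in the convolution, $\mathcal S$ is compact for the locally uniform convergence. The main step towards Theorem~\ref{th2} is the following.

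\begin{pro}\label{promain}
Assume that $\widehat\phi\ge0$. If $u\in\mathcal S$ and $u(0,\cdot)\not\equiv0$, then there are times $t_n\to+\infty$ such that $u(t_n,\cdot)\to1$ locally uniformly.
\end{pro}

We fix such a solution $u$ until the proposition is proved.

\subsubsection*{Time averages are supersolutions}

The functions $u(t,\cdot)$, $t\ge0$, have a common modulus of continuity. We can thus choose $T_n\to+\infty$ such that, with $\langle f\rangle_n=T_n^{-1}\int_0^{T_n}f\,dt$, the limits
\[
\ub=\lim_n\langle u\rangle_n,\qquad V=\lim_n\langle w^2\rangle_n,\qquad W=\lim_n\langle w\,(\phi*w)\rangle_n,\qquad\hbox{where }w=u-\ub,
\]
exist locally uniformly in $\R^N$. The function $\ub$ is uniformly continuous. By (\ref{grad}), it is bounded in $H^1(B_1(x))$ uniformly in $x$, and $\langle\nabla u\rangle_n\to\nabla\ub$ weakly in $L^2_{loc}$. Since $\langle u^2\rangle_n\to\ub^2+V$, we have $0\le V\le M\ub$.

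Write $\Fb=F[\ub]$. Then $\langle F[u]\rangle_n\to\Fb$ and $\langle uF[u]\rangle_n\to\ub\,\Fb-\mu W$. Averaging (\ref{eq}) gives
\begin{equation}\label{nu}
\nu:=-\tfrac12\Delta(\ub^2)-\ub\,\Fb=\tfrac12\Delta V-\mu W\ \hbox{ in }\mathcal D'(\R^N).
\end{equation}
Let $\Omega$ be the union of the sets $\{u(t,\cdot)>0\}$ for $t\ge0$. It is open and not empty, and it contains $\{\ub>0\}$. Set $q=u/\ub$ where $\ub>0$.

\begin{lem}\label{lemsuper}
We have
\begin{equation}\label{super}
\Delta\ub+\Fb\le0\ \hbox{ in }\mathcal D'(\Omega).
\end{equation}
Furthermore, $\nu$ is a nonnegative measure, and
\begin{equation}\label{qest}
\limsup_n\Big\langle\int_{\{\ub>1/2\}}\chi\,|\nabla q|^2\Big\rangle_n\le16M\int\chi\,d\nu.
\end{equation}
\end{lem}

\begin{pf}
Let $\psi\ge0$ be a bounded $H^1$ function with compact support in $\Omega$. By (\ref{pos}) and compactness, there is $t_0$ such that $u>0$ in $[t_0,+\infty)\times{\rm supp}\,\psi$. Multiply $(\ln u)_t=\mathcal G[u]$ by $\psi$ and integrate. As $\ln u\le\ln M$, we get
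\begin{equation}\label{log}
\limsup_n\frac1{T_n}\int_{t_0}^{T_n}\!\!\int\psi\,\frac{|\nabla u|^2}u\le\int\nabla\psi\cdot\nabla\ub-\int\psi\,\Fb.
\end{equation}
The left-hand side is nonnegative, which proves (\ref{super}).

Now take $\psi=\xi\,(\ub-\delta)^+$, with $0\le\xi\in C_c^\infty(\R^N)$ and $0<\delta\le1/4$. For $t\ge t_0$, on the support of $\psi$,
\[
\frac{|\nabla u|^2}u=\frac{\ub^2|\nabla q|^2}u+2\,\frac{\nabla u\cdot\nabla\ub}{\ub}-u\,\frac{|\nabla\ub|^2}{\ub^2}.
\]
The last two terms are linear in $u$, so their contribution to (\ref{log}) converges to $\int\psi|\nabla\ub|^2/\ub$. In the first term, $\psi\,\ub^2/u\ge\xi/(16M)$ where $\ub>1/2$. By (\ref{grad}), the times $t<t_0$ do not affect the limit below. Therefore
\begin{align*}
\frac1{16M}\limsup_n\Big\langle\int_{\{\ub>1/2\}}\xi|\nabla q|^2\Big\rangle_n
&\le\int\nabla\psi\cdot\nabla\ub-\int\psi\frac{|\nabla\ub|^2}{\ub}-\int\psi\,\Fb\\
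&=-\frac12\int\big((\ub-\delta)^+\big)^2\Delta\xi+\int_{\{\ub>\delta\}}\xi\,\frac\delta{\ub}\,|\nabla\ub|^2-\int\psi\,\Fb.
\end{align*}
As $\delta\to0$, the middle integral tends to $0$ by dominated convergence, and the right-hand side tends to $\nu(\xi)$. Thus $\nu\ge0$, and (\ref{qest}) holds with $\xi$ in place of $\chi$. Finally, $\langle\int_{B_1(x)\cap\{\ub>1/2\}}|\nabla q|^2\rangle_n$ is bounded uniformly in $x$ and $n$. So we may take for $\xi$ a truncation of $\chi$ and pass to the limit.
\end{pf}

By (\ref{nu}), the masses $\nu(B_1(x))$ are uniformly bounded, and (\ref{nu}) may be tested against $\chi$. With (\ref{chi}) and (\ref{comm}), this gives the basic estimate
\begin{equation}\label{basic}
\int\chi\,d\nu+\mu\,\limsup_n\langle Q(w)\rangle_n\le o(1)\int\chi V.
\end{equation}

\subsubsection*{The fluctuations vanish}

We now bound $\int\chi V$ by the left-hand side of (\ref{basic}). Where $\ub$ is close to $1$, this will follow from (\ref{qest}). The next lemma takes care of the remaining points.

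\begin{lem}\label{lembad}
For every $\delta>0$ there are $R,\kappa>0$ with the following property: if $\ub(x)>0$ and $\nu(B_R(x))<\kappa$, then $|\ub-1|<\delta$ in $B_1(x)$.
\end{lem}

\begin{pf}
If not, there are points $x_k$ with $\ub(x_k)>0$, $\nu(B_k(x_k))<1/k$ and $\sup_{B_1(x_k)}|\ub-1|\ge\delta$. Along a subsequence, $\ub(\cdot+x_k)$ converges locally uniformly to a solution $U\not\equiv1$ of (\ref{stat}). By Proposition~\ref{prosteady}, $U\equiv0$. Hence $\ub(x_k)\to0$, and $\Fb\ge\mu/2$ in $B_1(x_k)$ for large $k$.

Since $\nu\ge0$, the function $\ub^2$ is then superharmonic in $B_1(x_k)$. It is positive at the center, hence in the whole ball. Thus $B_1(x_k)\subset\Omega$, and (\ref{super}) gives $\Delta\ub\le-\mu/2$ there. By the maximum principle, $\ub(x_k)\ge\mu/(4N)$, a contradiction.
\end{pf}

\noindent{\bf Proof of Proposition~\ref{promain}.}
Fix $\delta\in(0,1/2)$ with $4C_0\delta^2\le1/2$, and let $R$ and $\kappa$ be given by Lemma~\ref{lembad}. They do not depend on $\eta$. Set
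\[
A=\{|\ub-1|\ge\delta\},\qquad\theta=\min\big(1,{\rm dist}(\cdot,A)\big),\qquad h=\frac{\theta\,w}{\max(\ub,1/2)},
\]
with $\theta\equiv1$ if $A$ is empty. Then $h=0$ in $A$ and $h=\theta\,(q-1)$ outside $A$. We have $|w-h|\le2\delta|w|$ where $\theta=1$, and $|w-h|\le3|w|$ everywhere. Since $|\nabla\theta|\le\one_{\{0<\theta<1\}}$ almost everywhere,
\[
|\nabla h|^2+(w-h)^2\le2|\nabla q|^2\one_{\{\ub>1/2\}}+4\delta^2w^2+17\,w^2\one_{\{\theta<1\}}.
\]
Apply (\ref{coer}) at almost every time, average, and use (\ref{qest}) and the choice of $\delta$:
\[
\frac12\int\chi V\le C_0\Big(\limsup_n\langle Q(w)\rangle_n+32M\int\chi\,d\nu+17\int_{\{\theta<1\}}\chi V\Big).
\]
If $\theta(x)<1$ and $V(x)>0$, then $B_1(x)$ meets $A$ and $\ub(x)>0$. Hence $\nu(B_R(x))\ge\kappa$. Using $V\le M^2$ and (\ref{chi}), we get
\[
\int_{\{\theta<1\}}\chi V\le\frac{M^2}\kappa\int\chi(x)\,\nu(B_R(x))\,dx\le\frac{M^2e^{NR}|B_R|}\kappa\int\chi\,d\nu.
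\]
Together with (\ref{basic}), these inequalities give $\int\chi V\le o(1)\int\chi V$. Taking $\eta$ small, we conclude that $V\equiv0$, and then $\nu=0$ by (\ref{basic}).

Thus $\ub$ solves (\ref{stat}), and $\ub\equiv0$ or $\ub\equiv1$. In the first case, (\ref{super}) would read $\mu\le0$ in the nonempty set $\Omega$. Hence $\ub\equiv1$ and $\langle\int\chi(u-1)^2\rangle_n\to0$. It follows that $\int\chi\,(u(t_n,\cdot)-1)^2\to0$ for some $t_n\to+\infty$. By equicontinuity, the convergence is locally uniform.\hfill$\Box$

\subsubsection*{Proof of Theorem~\ref{th2} for positive definite kernels}

We claim that there is $T\ge1$ such that
\begin{equation}\label{step}
u\in\mathcal S\hbox{ and }u(0,0)\ge\tfrac12\ \Longrightarrow\ \min_{|x|\le1}u(t,x)>\tfrac12\ \hbox{ for some }t\in[1,T].
\end{equation}
Indeed, the set $\mathcal S'=\{u\in\mathcal S:u(0,0)\ge1/2\}$ is compact. By Proposition~\ref{promain}, each of its elements satisfies the strict inequality at some time $t\ge1$, and so do all nearby elements. A finite covering gives (\ref{step}). By compactness and (\ref{pos}), we also have
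\[
\alpha:=\min\{u(t,0):u\in\mathcal S',\ 0\le t\le T\}>0.
\]

Let now $u_0\not\equiv0$. By (\ref{pos}), $u(t,\cdot)\not\equiv0$ for all $t>0$. By Theorem~\ref{th1} and Proposition~\ref{promain}, there is a point $(t_0,x_0)$ such that
\begin{equation}\label{seed}
u\le M\hbox{ for }t>t_0-1,\ \hbox{ and }\ u(t_0,x_0)\ge\tfrac12.
\end{equation}
Given $x\in\R^N$, go from $x_0$ to $x$ in at most $|x-x_0|+1$ steps of length at most $1$, and then stay at $x$. Apply (\ref{step}) to a translate of $u$ at each step. This produces times $s_0<s_1<\cdots$ with
\[
s_0\le t_0+T(|x-x_0|+1),\qquad1\le s_{j+1}-s_j\le T,\qquad u(s_j,x)\ge\tfrac12.
\]
Consequently,
\begin{equation}\label{lower}
u(t,x)\ge\alpha\ \hbox{ whenever }t\ge t_0+T(|x-x_0|+1).
\end{equation}
Set $c=1/(2T)$, and let $t_k\to+\infty$ and $|x_k|\le ct_k$. Along a subsequence, $u(\cdot+t_k,\cdot+x_k)$ converges locally uniformly to a solution in $\R\times\R^N$. By (\ref{lower}), the limit takes values in $[\alpha,M]$. It equals $1$ by Lemma~\ref{lementire}, and (\ref{spread}) follows.\hfill$\Box$

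\subsubsection*{Proof of Theorem~\ref{th2} for small $\mu$}

The preceding argument used the sign of $\widehat\phi$ only to obtain (\ref{symbol}), (\ref{step}) and (\ref{seed}). We check these three properties.

Replace $u$ by $u(t/\mu,x/\sqrt\mu)$. It solves (\ref{eq}) with growth rate $1$ and kernel $\phi_\mu$, the image of $\phi$ under $y\mapsto\sqrt\mu\,y$. As $\mu\to0$, $\phi_\mu$ converges weakly to $\delta_0$. By (\ref{defM}), we may take $M=16$ for small $\mu$. Then $\widehat\phi(\sqrt\mu\,\xi)+|\xi|^2/32$ is at least $1$ for $|\xi|\ge8$, and at least $1/2$ for $|\xi|\le8$ if $\mu$ is small. This is (\ref{symbol}).

Suppose that (\ref{step}) fails for every $T$ along a sequence $\mu_k\to0$. There are then solutions $0\le u_k\le16$ in $(-1,+\infty)\times\R^N$, with kernels $\phi_{\mu_k}$, such that $u_k(0,0)\ge1/2$ and $\min_{|x|\le1}u_k(t,x)\le1/2$ for all $t\in[1,k]$. By (P2) and (\ref{grad}), a subsequence converges to a solution with the kernel $\delta_0$. This limit contradicts Proposition~\ref{promain}, because $\widehat{\delta_0}=1$.

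Finally, if (\ref{seed}) fails, then $u<1/2$ from some time $t_1$ on, so that $u_t\ge\frac12\Delta(u^2)+\frac12u$. By (P3), $u$ stays above the solution $v$ of $v_t=\frac12\Delta(v^2)+\frac12v(1-v)$ with $v(t_1,\cdot)=u(t_1,\cdot)\not\equiv0$. But $v\to1$ locally uniformly, by the case $\phi=\delta_0$ already proved. This is a contradiction.\hfill$\Box$

\subsubsection*{Proof of Corollary~\ref{cor}}

It remains to show that, if $\widehat\phi$ takes a negative value, then (\ref{eq}) has a nonconstant positive bounded steady state for some $\mu$. This is a standard Turing bifurcation.

Let $e$ be a unit vector such that $\widehat\phi(se)<0$ for some $s>0$. The function $s\mapsto-\widehat\phi(se)/s^2$ is negative near $0$ and tends to $0$ at infinity. It therefore has a positive maximum $1/\mu_0$ and a largest maximizer $k$. Consider the left-hand side of (\ref{stat}) as a map from $C^{2,1/2}$ to $C^{0,1/2}$, on even $2\pi/k$-periodic functions of $y=x\cdot e$. Its derivative at $U=1$ is the Fredholm operator $w\mapsto w''-\mu\,\phi*w$, which has index $0$ and multiplies $\cos(jky)$ by $-(jk)^2-\mu\widehat\phi(jke)$. For $\mu=\mu_0$ and integers $j\ge0$, this number vanishes only if $j=1$, and its derivative in $\mu$ is then $-\widehat\phi(ke)\ne0$. The theorem of Crandall and Rabinowitz~\cite{cr} gives nonconstant solutions close to $1$, for some values of $\mu$ close to $\mu_0$.\hfill$\Box$

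\section{Confinement}\label{sec5}

In this section we prove Theorem~\ref{th3}. As long as the support is small, $u$ only sees the increasing part of the kernel. We show that Alexandrov's reflection principle, familiar for the porous medium equation~\cite{v}, then holds for the nonlocal problem. It prevents the population from drifting, and it makes the growth rate at the edge lower than at the center. A barrier concludes.

We may assume that $u_0\not\equiv0$. Let $t^*$ be the supremum of the times up to which $u$ vanishes outside $B_{10\rho}$. By (\ref{finite}) with $\sigma$ large, $t^*>0$. It suffices to prove that
\begin{equation}\label{goal}
u(t,x)=0\ \hbox{ for }0<t<t^*\hbox{ and }|x|\ge9\rho,
\end{equation}
since (\ref{finite}) then rules out $t^*<+\infty$. Set
\[
\Psi(x)=\Phi(\min(|x|,20\rho)),\qquad G=\mu\,(1-\Psi*u),\qquad I(t)=\int u(t,x)\,dx.
\]
For $t<t^*$, we have $\phi*u=\Psi*u$ in $B_{10\rho}$. Hence $u_t=\frac12\Delta(u^2)+Gu$ in $\R^N$. In particular $I'\ge\mu I\,(1-\Phi(20\rho)I)$. So $I$ stays positive, and the last assertion of the theorem follows once we know that $t^*=+\infty$. From now on, $0<t<t^*$.

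\subsubsection*{Reflections}

Given a unit vector $e$ and $\ell\ge\rho$, let $\Sigma=\{x\cdot e>\ell\}$. We denote by $x^\sharp$ the mirror image of $x$ in $\partial\Sigma$, and write $f^\sharp(x)=f(x^\sharp)$. For $y\in\Sigma$, a change of variables gives
\begin{equation}\label{refl}
G^\sharp(t,y)-G(t,y)=\mu\int_\Sigma\Gamma(y,z)\,(u^\sharp-u)(t,z)\,dz,\qquad\Gamma(y,z)=\Psi(y-z^\sharp)-\Psi(y-z).
\end{equation}
Since $\Psi$ is radially nondecreasing, $0\le\Gamma\le\Phi(20\rho)$ in $\Sigma\times\Sigma$.

\begin{lem}\label{lemrefl}
We have $u\le u^\sharp$ in $\Sigma$. Consequently, $u(t,y)\le u(t,x)$ whenever $|y|\ge|x|+2\rho$.
\end{lem}

\begin{pf}
The inequality holds initially, because $u_0=0$ in $\Sigma$, and it is an equality on $\partial\Sigma$. At points of $\Sigma$ where $u\ge u^\sharp$, (\ref{refl}) gives
\[
Gu-G^\sharp u^\sharp=G^\sharp(u-u^\sharp)+(G-G^\sharp)u\le\mu\,(u-u^\sharp)+\mu\,\Phi(20\rho)\,u\int_\Sigma(u-u^\sharp)^+.
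\]
The function $u$ is bounded, and $(u-u^\sharp)^+$ vanishes outside $B_{10\rho}$. Thus (\ref{kato}) yields
\[
\frac d{dt}\int_\Sigma\omega\,(u-u^\sharp)^+\le C\int_\Sigma\omega\,(u-u^\sharp)^+,
\]
and Gronwall's lemma proves the first claim. For the second one, take
\begin{equation}\label{plane}
e=\frac{y-x}{|y-x|},\qquad\ell=\frac{(x+y)\cdot e}2=\frac{|y|^2-|x|^2}{2|y-x|}\ge\frac{|y|-|x|}2\ge\rho.
\end{equation}
Then $y\in\Sigma$ and $y^\sharp=x$.
\end{pf}

\begin{lem}\label{lemgap}
There is $\gamma_0>0$, depending only on $\Phi$ and $\rho$, such that
\[
G(t,y)\le G(t,x)-\mu\,\gamma_0\,I(t)\ \hbox{ for }|x|\le4\rho\hbox{ and }8\rho\le|y|\le10\rho.
\]
\end{lem}

\begin{pf}
For any $e$ and $\ell\ge\rho$, with $d(z)=z\cdot e-\ell$,
\begin{equation}\label{moment}
\int_\Sigma d\,(u^\sharp-u)=\int_{\R^N}(\ell-z\cdot e)\,u(t,z)\,dz.
\end{equation}
By Lemma~\ref{lemrefl}, this quantity is nonnegative for $\ell=\rho$. Hence it is at least $(\ell-\rho)I$ for all $\ell\ge\rho$.

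Now take $e$ and $\ell$ as in (\ref{plane}), so that $2\rho\le\ell\le7\rho$. The function $u^\sharp-u$ is nonnegative in $\Sigma$, and its integral there is at most $I$. Where it is positive, $z^\sharp\in B_{10\rho}$ and $d(z)=\ell-z^\sharp\cdot e\le17\rho$. Thus (\ref{moment}) gives
\[
\rho I\le\frac\rho2\,I+17\rho\int_{\{d\ge\rho/2\}}(u^\sharp-u),\quad\hbox{ that is, }\quad\int_{\{d\ge\rho/2\}}(u^\sharp-u)\ge\frac I{34}.
\]
If $d(z)\ge\rho/2$ and $z^\sharp\in B_{10\rho}$, then $|y-z|\le|y-z^\sharp|\le20\rho$ and
\[
|y-z^\sharp|^2-|y-z|^2=2\,|y-x|\,d(z)\ge4\rho^2.
\]
So the two distances differ by at least $\rho/10$, and
\[
\Gamma(y,z)\ge\gamma_1:=\min_{0\le s\le20\rho-\rho/10}\big(\Phi(s+\rho/10)-\Phi(s)\big)>0.
\]
The lemma follows from (\ref{refl}), with $\gamma_0=\gamma_1/34$.
\end{pf}

\subsubsection*{End of the proof of Theorem~\ref{th3}}

Fix $\xi\in C_c^\infty(B_{4\rho})$ with $0\le\xi\le1$ and $\xi=1$ in $B_{3\rho}$, and set $J(t)=\int\xi\,u\le I(t)$. By Lemma~\ref{lemrefl},
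\begin{equation}\label{edge}
u(t,y)\le\inf_{B_\rho}u(t,\cdot)\le\frac{J(t)}{|B_\rho|}\ \hbox{ for }|y|\ge3\rho.
\end{equation}
In particular $J>0$, since $I>0$. As $\Delta\xi=0$ in $B_{3\rho}$, it follows from (\ref{edge}) that
\[
J'=\frac12\int u^2\Delta\xi+\int\xi\,G\,u\ge-C_1J^2+J\min_{|x|\le4\rho}G(t,x),
\]
where $C_1$ depends only on $N$ and $\rho$. Combining this with Lemma~\ref{lemgap}, we get
\begin{equation}\label{Gedge}
G(t,y)\le\frac{J'}J+(C_1-\mu\gamma_0)\,J\ \hbox{ for }8\rho\le|y|\le10\rho.
\end{equation}

In $D=\{|y|>8\rho\}$, consider the barrier
\[
v(t,y)=J(t)\,\frac{\big((9\rho-|y|)^+\big)^2}{\rho^2|B_\rho|}.
\]
It is radially nonincreasing, so $\frac12\Delta(v^2)\le\frac12\partial_{rr}(v^2)=C_2Jv$, with $C_2=6/(\rho^2|B_\rho|)$. Set $\mu^*=(C_1+C_2)/\gamma_0$. For $\mu\ge\mu^*$, (\ref{Gedge}) gives
\[
v_t-\tfrac12\Delta(v^2)\ge\Big(\frac{J'}J-C_2J\Big)v\ge G\,v\ \hbox{ in }D.
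\]
Moreover $u\le v$ on $\partial D$ by (\ref{edge}), and $u_0=0$ in $D$. By (P3), $u\le v$ in $(0,t^*)\times D$. This proves (\ref{goal}), and hence Theorem~\ref{th3}.\hfill$\Box$

\end{document}
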